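\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\sT{{\sf T}}
\def\hf{\hat f}
\def\tx{\tilde x}
\def\Cov{{\rm Cov}}
\def\Var{{\rm Var}}
\def\Lip{{\rm Lip}}
\def\cE{{\mathcal E}}
\def\de{{\rm d}}

\title{Dimension-Free Global Convergence of a Two-Layer\\ Neural Network via Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-layer neural network differs from a kernel method in that its hidden units are trained. This is a non-convex problem. For nonparametric classes of targets, the known guarantees typically require an infinite width, a cost exponential in the dimension, or Gaussian-like covariates.

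We study the regression of a concave function when the covariates have an \emph{arbitrary} log-concave distribution, for instance the uniform distribution on any convex body in $\R^d$. The hidden layer of a sigmoid network is trained by noisy one-pass SGD on an exponential loss, and the output weights are then fitted by local averaging. Suppose that the target is a strictly concave function of $k$ unknown linear projections. We prove that, for any fixed accuracy, a number of neurons \emph{independent of $d$} and $d\,{\rm polylog}(d)$ samples suffice. No knowledge of the link function or of the covariate distribution is used. The reason is that the training objective has no bad second-order stationary point at or below its initial value. At such a point, the region served by a typical neuron is no wider than an exponential tilt of the data, and concavity makes this tilt narrow in every relevant direction.

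On the same class, fixed features need more than any given power of $d$ neurons once the accuracy is high enough, and the square loss does have bad second-order stationary points.
\end{abstract}

\section{Introduction}

Suppose we observe i.i.d.\ pairs $(y_i,x_i)\in\R\times\R^d$ and wish to estimate $f(x)=\E(y|x)$ with small risk $R(\hf)=\E\{(f(x)-\hf(x))^2\}$. A two-layer network forms $\hf$ by combining $N$ simple units, each with its own parameter vector. If these parameters are drawn in advance, only a least squares problem is left, but $N$ may have to be huge. If they are trained, few units may be enough, but it is no longer clear that gradient descent finds them.

Javanmard, Mondelli and Montanari \cite{JMM20} proposed concave regression as a setting in which this tradeoff can be understood. Their covariates are uniform on a convex body, $f$ is strongly concave, and the network is an average of bumps of width $\delta$. They show that, as $N\to\infty$ and then $\delta\to0$, noisy stochastic gradient descent (SGD) follows a displacement convex gradient flow, whose rate does not depend on $d$. The numbers of neurons and samples are not controlled. They cannot be small in that model, because it takes of order $\delta^{-d}$ bumps to cover the domain. Two goals are put forward in \cite{JMM20}: guarantees that do not deteriorate with the dimension, and an account of when trained units are better than random ones. On the second, the evidence given there is numerical.

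This paper reaches both goals for concave regression, by changing the activation and the loss. Let $\sigma(u)=(1+e^{-u})^{-1}$ and $s_j(x)=\sigma(\<w_j,x\>+b_j)$. We use the normalized two-layer network
\begin{equation}\label{eq:net}
\hf(x)=\sum_{j=1}^N a_j\,p_j(x),\qquad p_j(x)=\frac{s_j(x)}{\sum_{i\le N}s_i(x)}\,.
\end{equation}
As in the feature learning experiments of \cite{JMM20}, we first train the hidden layer with all neurons weighted equally, and then fit the coefficients $a_j$. The hidden parameters $\theta=(w_j,b_j)_{j\le N}$ follow noisy SGD on the loss
\begin{equation}\label{eq:loss}
\ell(\theta;x,y)=\frac1{\gamma N}\sum_{j=1}^N\big(Ne^{\beta y}s_j(x)\big)^{\gamma}-\log\Big(e^{\beta y}\sum_{j=1}^Ns_j(x)\Big),
\end{equation}
where $\beta$ is a large constant and $\gamma\in(1,2]$ is arbitrary. For $\gamma=1$ this would be the classical LINEX loss $e^{\beta r}-\beta r$ of the residual $r=y+\beta^{-1}\log\sum_js_j(x)$ \cite{Var75}. Taking $\gamma>1$ discourages any single neuron from dominating.

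Our main result can be summarized as follows.
\begin{quote}
\emph{Let $x$ have any log-concave distribution on $\R^d$ with $\E xx^\sT\preceq I$. Let $f(x)=h(U^\sT x)$, where $U\in\R^{d\times k}$ and the strictly concave function $h$ are both unknown. Under mild growth conditions, for every $\eps>0$ there are $N$ and $\beta$, independent of $d$, $U$ and the distribution of $x$, such that $O(d\log^{12}d)$ steps of one-pass SGD give $R(\hf)\le\eps$ with high probability.}
\end{quote}
The formal statement is Theorem \ref{th:main}. It is more general, since $f$ may depend on all $d$ coordinates. The class includes the strongly concave targets of \cite{JMM20}, log-moment generating functions, and (up to sign) softplus teacher networks with positive output weights and arbitrary hidden weights. To our knowledge, no earlier result shows that gradient training learns a nonparametric class of multi-index functions under every log-concave distribution with near-linear sample size.

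The proof does not pass through a mean-field limit. Let $\mu$ be the law of $x$, and attach two probability measures to neuron $j$:
\[
\mu_j\propto p_j\,\mu,\qquad\qquad \nu_j\propto e^{\gamma\beta f}\,s_j^\gamma(1-s_j)\,\mu\,.
\]
The first is the \emph{cell} of inputs that the neuron serves. The second is a tilt of the data, produced by the first term of \eqref{eq:loss}. When the gradient vanishes, the two measures have nearly the same mean. When the Hessian is also positive semidefinite, we get approximately
\begin{equation}\label{eq:idea}
\Cov(\mu_j)\preceq 2\,\Cov(\nu_j)\,.
\end{equation}
Now $\nu_j$ is a log-concave measure multiplied by $e^{\gamma\beta h(U^\sT x)}$. For large $\beta$ it is therefore narrow along $U$, whatever $\mu$, $d$ and $w_j$ may be. By \eqref{eq:idea} the cell is narrow along $U$ too, so $f$ is nearly constant on it. Thus a cell that is too wide always produces a direction of negative curvature, which SGD follows.

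The result has a price. Our constants are exponential in a power of $k/\eps$ for strongly concave $h$. Also, the hidden layer is not trained on the square loss, and Proposition \ref{prop:square} shows that our landscape theorem would be false if it were.

\section{Related literature}

The mean-field theory of two-layer networks \cite{MMN18,CB18} gives qualitative global convergence results for very general targets. The small-bandwidth limit of \cite{JMM20} was extended to noiseless dynamics and non-uniform covariates in \cite{CEHT23}, again asymptotically. Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF26} obtain rates for the infinite-width flow. These are global for the Coulomb kernel and local for smoother kernels, including that of ReLU networks. Glasgow and Bruna \cite{GB26} bound the finite-width error uniformly in time, assuming a rate for the infinite-width flow. With Langevin noise, rates follow from log-Sobolev inequalities \cite{Chi22,NWS22}, whose constants are in general exponential in $d$ at the temperature needed for learning.

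Guarantees polynomial in $d$ are available for multi-index targets under Gaussian or spherical covariates. See \cite{BGJ21} for a single neuron, \cite{DLS22,ABM23,ZWFL25} for layer-wise training, and \cite{BBP23} for a two-timescale population flow. Recent analyses of two-layer networks in this setting include \cite{MW26,ZXDF26}. These works rest on rotational invariance and Hermite expansions, neither of which is available on a general convex body. Outside the Gaussian case, the theory of gradient methods largely concerns a single neuron with a known activation \cite{YS20,BPZ23,Anon26}.

Among other methods, principal Hessian directions \cite{Li92} require linearity conditions on the covariates. For Gaussian covariates, Vempala \cite{Vem10} learns convex sets from the drop in variance that they cause, and \cite{CM20,DLB25} apply spectral methods to transformed labels. These are the antecedents of our use of $e^{\beta y}$ together with second moments. Algorithms for multi-index models that are not based on network training, including some for log-concave marginals, are discussed in \cite{DIKM26} and its references. The estimation of multivariate concave functions without low-dimensional structure is studied, for instance, in \cite{HD13}.

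Our proof borrows two further ideas. In deterministic annealing, a cluster splits once its covariance exceeds the temperature \cite{RGF90}. Inequality \eqref{eq:idea} is a supervised counterpart, and the matrix behind it is the splitting matrix of \cite{LWW19}. The escape from saddle points follows \cite{GHJY15} and the coupling argument of \cite{JNGKJ21}. We give a complete proof, because we need a bound nearly linear in $d$ under moment assumptions only.

\section{Model and assumptions}

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm (the Frobenius norm for matrices), and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The Lipschitz constant of $g$ is $\Lip(g)$. We set $\tx=(x,1)\in\R^{d+1}$, $\theta_j=(w_j,b_j)$ and $u_j=\<\theta_j,\tx\>$. The symbol $C_*$ denotes an absolute constant. The constants $C,c$ may change from line to line, and never depend on $d$, $\mu$ or $U$.

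\subsection{Data}
We make the following assumptions, for some $k\ge1$ and $L\ge1$.
\begin{enumerate}
\item[\sf (A1)] The law $\mu$ of $x$ has a log-concave density on $\R^d$, and $\E xx^\sT\preceq I$.
\item[\sf (A2)] There are a matrix $U\in\R^{d\times k}$ with $\|U\|_{\rm op}\le1$ and a strictly concave function $h:\R^k\to\R$ such that $x\mapsto f(x)-h(U^\sT x)$ is concave on the support of $\mu$.
\item[\sf (A3)] We have $y=f(x)+\xi$, with $\xi$ centered and independent of $x$. Moreover $\|y\|_4\le L$, and $\E e^{ty}\le e^{L(1+t^2)}$ for all $t\ge0$.
\end{enumerate}
Assumption {\sf (A1)} holds for the uniform distribution on any convex body, after a rescaling. No lower bound on the covariance is needed. Assumption {\sf (A2)} says that $f$ is concave, and strictly so along the columns of $U$, which may be linearly dependent. The exponential moment bound in {\sf (A3)} holds, for a suitable $L$, if $f$ is bounded above and $\xi$ is subgaussian. Convex targets are handled by changing the sign of $y$.

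The function $h$ enters our constants only through a lower bound on its modulus of concavity
\begin{equation}\label{eq:omega}
\omega(r,\rho)=\min\big\{2h(z)-h(z+e)-h(z-e):\ |z|\le \rho,\ |e|=r\big\}\,.
\end{equation}
This is positive for $r>0$, by strict concavity and compactness.

\subsection{Neural network and SGD}
Fix $\gamma\in(1,2]$ and $\beta\ge1$, and let $J(\theta)=\E\,\ell(\theta;x,y)$. We initialize all the neurons at $w_j^0=0$, $b_j^0=-\log N-5L\beta^2$. Each step uses one fresh sample:
\begin{equation}\label{eq:sgd}
\theta^{n+1}=\theta^n-\eta\,\nabla_\theta\ell(\theta^n;x_{n+1},y_{n+1})+\sqrt{2\eta\tau}\;g^{n+1}.
\end{equation}
Here the $g^n$ are i.i.d.\ standard Gaussian vectors, which in particular break the initial symmetry. There is no projection, weight decay or re-initialization. We take
\begin{equation}\label{eq:hyper}
\eta=\tau=\frac1{d\log^7d},\qquad \bar n=\lceil d\log^{12}d\,\rceil,
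\end{equation}
and stop at an independent time ${\sf n}$, uniform in $\{0,\dots,\bar n-1\}$.

The output weights are local averages of $d$ further samples $(y_i',x_i')$. With $p_j$ computed at $\theta^{\sf n}$, let
\begin{equation}\label{eq:readout}
\hat\pi_j=\frac1d\sum_{i\le d}p_j(x_i'),\qquad \hat c_j=\frac1d\sum_{i\le d}y_i'\,p_j(x'_i),\qquad a_j=\frac{\hat c_j}{\hat\pi_j}\,{\bf 1}\{\hat\pi_j\ge d^{-1/6}\}\,.
\end{equation}

\begin{remark}
When the $u_j$ are very negative, $\sigma(u_j)\approx e^{u_j}$. Then $p_j(x)$ is approximately proportional to $A_je^{-|x-w_j|^2/2}$ for some $A_j>0$, and \eqref{eq:net} is a normalized network of Gaussian bumps with centers $w_j$ \cite{MD89}. The saturation of $\sigma$ lets us handle covariates with exponential tails.
\end{remark}

\section{Illustrations}\label{sec:ex}

Theorem \ref{th:main} below states that, for every Lipschitz $g:\R^k\to\R$,
\begin{equation}\label{eq:oracle}
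\|f-\hf\|_2\le\|f-g(U^\sT x)\|_2+\eps\,(1+\Lip(g))\,.
\end{equation}
We first list classes on which the right-hand side can be made arbitrarily small, uniformly in $d$ and $\mu$. In the examples the noise is subgaussian.

\subsection{Examples of concave functions}

\noindent\emph{Multi-index functions.} Let $f=h(U^\sT x)$, with $h$ strictly concave, bounded above, and satisfying $|\nabla h(z)|\le K(1+|z|)$. Let $g$ be $h$ composed with the projection onto the ball of radius $T$. Then $\Lip(g)\le K(1+T)$, and the first term in \eqref{eq:oracle} is at most $C_*Kk^{3/2}/T$, by the moment bounds of Appendix \ref{app:lc}. One instance is $h(z)=-\log\E_Ze^{\<z,Z\>}$, with $Z$ bounded, centered and not supported on a hyperplane.

\smallskip\noindent\emph{Teacher networks.} Let $f=-\sum_{i\le k}c_i\,{\rm sp}(\<v_i,x\>+t_i)$, where ${\rm sp}(u)=\log(1+e^u)$, $c_i\in[0,1]$, $|v_i|\le1$ and $|t_i|\le1$. Given $\eps'>0$, let $I=\{i:c_i\ge\eps'\}$. Then {\sf (A2)} holds with $U=k^{-1/2}(v_i)_{i\in I}$ and $h(z)=-\eps'\sum_{i\in I}{\rm sp}(\sqrt k\,z_i+t_i)$. The neurons outside $I$ contribute $O(k\eps')$ to $f$ in $L^2$. The guarantee is thus uniform over all such teachers, with no separation or linear independence condition on the $v_i$.

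\smallskip\noindent\emph{Functions of all coordinates.} Let $f(0)=0$, $\nabla f(0)=0$ and $A\preceq-\nabla^2f\preceq KA$. Suppose that $A\succ0$ has trace at most one and eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$. Let $U$ collect the top $k$ eigenvectors, and take $h(z)=-\alpha_k|z|^2/2$. Then $\|f-f(UU^\sT x)\|_2\le C_*K(\sum_{i>k}\alpha_i)^{1/2}$, and $z\mapsto f(Uz)$ can be truncated as in the first example. Hence a decaying curvature is enough, and low rank is not required. The strong concavity assumed in \cite{JMM20} is the case $k=d$ of {\sf (A2)}.

\subsection{Comparing feature learning to fixed features}

Training the hidden layer is essential. The next statement is a variant of known dimension bounds \cite{GMMM21,ABM23}, for a target in our class.

\begin{proposition}\label{prop:fixed}
Let $x$ be standard Gaussian and $f_u(x)=\cos\<u,x\>-\<u,x\>^2$, with $u$ uniform on the unit sphere. Let $q\ge4$ be even and $d\ge q$. Every linear space ${\mathcal V}\subset L^2(\mu)$ of dimension at most $\frac12\binom dq$ satisfies
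\[
\E_u\inf_{\hf\in{\mathcal V}}\|f_u-\hf\|_2^2\ge\frac1{e\,2^q\,q!}\,.
\]
\end{proposition}

The space ${\mathcal V}$ may depend on the covariates and on independent randomness. This covers random centers and centers placed at the data points, which are the two baselines of \cite{JMM20}, as well as kernel methods. Below the stated risk they need of order $d^q$ neurons or samples. The trained network needs a number of neurons independent of $d$, and $d\,{\rm polylog}(d)$ samples.

\subsection{Failure of the square loss}

For Gaussian covariates, a strictly concave function always correlates with a quadratic polynomial, and this correlation starts the learning process. On a general convex body it can vanish.

\begin{proposition}\label{prop:square}
There is a strongly concave $h:\R^6\to\R$ and, for each $d\ge6$, a convex body $\Omega\subset\R^d$ with the following properties. For $x\sim{\sf Unif}(\Omega)$ and $y=f(x)=h(x_1,\dots,x_6)$, assumptions {\sf (A1)}--{\sf (A3)} hold with $L$ independent of $d$. Further, $f-\E f$ is orthogonal to all polynomials of degree at most two.

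Consequently, consider the square loss of any network $\sum_ja_j\varphi(\<w_j,x\>+b_j)$ with $\varphi\in C^2$. At every point where all $w_j=0$ and the output equals $\E f$, the gradient vanishes and the Hessian is positive semidefinite. The risk there is $\Var(f)$, a positive constant independent of $d$.
\end{proposition}

Both propositions are proved in Appendix \ref{app:neg}.

\section{Main results}

\subsection{Absence of bad stationary points}

We measure how well the hidden layer resolves $z=U^\sT x$ by the average variance of $z$ within the cells:
\begin{equation}\label{eq:E}
\cE(\theta)=\sum_{j=1}^N\min_{m\in\R^k}\E\big\{p_j(x)\,|z-m|^2\big\}\,.
\end{equation}
Set $J_*=9L\beta^2$. By Lemma \ref{lem:basic}, the initialization satisfies $J(\theta^0)\le J_*-1$.

\begin{definition}
A point $\theta$ is \emph{$\kappa$-stationary} if $|\nabla J(\theta)|\le\kappa$ and $\nabla^2J(\theta)\succeq-\kappa I$.
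\end{definition}

\begin{theorem}\label{th:landscape}
Assume {\sf (A1)}--{\sf (A3)} and fix $\eps\in(0,1)$. There is $\beta_0=\beta_0(k,\omega,\eps)\ge 1$ with the following property. For each $\beta\ge\beta_0$ there are $\delta>0$ and $N_0$, depending only on $(k,L,\gamma,\beta,\eps)$, such that for $N\ge N_0$,
\[
J(\theta)\le J_*\ \text{ and }\ \theta\text{ is $(\delta^2/N)$-stationary}\qquad\Longrightarrow\qquad\cE(\theta)\le\eps\,.
\]
\end{theorem}

In particular, every local minimum with $J\le J_*$ resolves $U^\sT x$, although the learner does not know $U$. The proof is in Appendix \ref{app:landscape}.

\begin{remark}\label{rem:const}
Suppose $h(z)=-\alpha|z|^2/2$. The Brascamp--Lieb inequality \cite{BL76} can then replace Lemma \ref{lem:narrow}, and gives $\beta_0=1\vee12k/(\alpha\eps)$. For $\beta=\beta_0$, the proof shows that $1/\delta$ and $\log N_0$ are polynomial in $k$, $L$, $1/\alpha$, $1/\eps$ and $1/(\gamma-1)$.
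\end{remark}

\subsection{Convergence of SGD to stationary points}

The next result makes no use of the concavity of $f$. It is proved in Appendix \ref{app:sgd}.

\begin{theorem}\label{th:sgd}
Assume {\sf (A1)} and {\sf (A3)}, and fix $\beta\ge1$, $N\ge 1$ and $\kappa>0$. There are $C,d_0$, depending only on $(L,\beta,N,\kappa)$, such that the following holds for $d\ge d_0$. With probability at least $1-C/\log d$, the iterate $\theta^{\sf n}$ of \eqref{eq:sgd}--\eqref{eq:hyper} is $\kappa$-stationary and satisfies $J(\theta^{\sf n})\le J_*$.
\end{theorem}

\subsection{Global convergence of SGD}

Combining the two theorems gives our main result, proved in Appendix \ref{app:main}.

\begin{theorem}\label{th:main}
Assume {\sf (A1)}--{\sf (A3)} and fix $\eps\in(0,1)$. There exist $\beta,N,C,d_0$, depending only on $(k,\omega,L,\gamma,\eps)$, such that the following holds for all $d\ge d_0$. Train the network \eqref{eq:net} by \eqref{eq:sgd}--\eqref{eq:readout}. Then, with probability at least $1-C/\log d$, simultaneously for all Lipschitz $g:\R^k\to\R$,
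\[
R(\hf)^{1/2}\le\|f-g(U^\sT x)\|_2+\eps\,\big(1+\Lip(g)\big)\,.
\]
The procedure uses at most $\bar n+d=O(d\log^{12}d)$ samples, and $O(Nd)$ operations per sample.
\end{theorem}

\begin{remark}
The proofs use $d$ only as an upper bound on the dimension. The theorem therefore holds in every dimension, if $d$ is replaced in \eqref{eq:hyper}, \eqref{eq:readout} and the failure probability by any larger integer that is at least $d_0$. We did not optimize the power of the logarithm.
\end{remark}

\section{Discussion}

It is useful to compare the role of concavity here and in \cite{JMM20}. In that paper it makes a limiting functional displacement convex, which yields a global rate. The limit requires the bumps to resolve all $d$ coordinates. Here, if we replace $\sigma$ by the exponential, $J$ becomes a \emph{difference} of two displacement convex functionals of the distribution of the neurons. Their curvatures at neuron $j$ are proportional to the covariances of $\nu_j$ and of $\mu_j$. We never need $J$ to be convex. We only need that, along $U$, the concavity of $f$ makes the first curvature small. A stable configuration must then have a small second curvature as well, and this is the statement that the features are good. The argument asks nothing of the other directions, which is why the width does not grow with $d$.

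Several questions remain. We expect that $N$ can be polynomial in $1/\eps$ for fixed $k$. Our exponential bound comes from Lemma \ref{lem:overlap}, and the weights $e^{\beta y}$ also amplify the label noise. The proof uses strict concavity, so it does not cover piecewise linear targets. It also uses the independence of the noise, and it concerns a random iterate rather than the last one. Finally, we do not quantify the limit $\delta\to0$ in the original model of \cite{JMM20}. Proposition \ref{prop:square} suggests that a dimension-free theory for the square loss on general convex bodies must involve derivatives of order higher than two.

\appendix

\section{Log-concave measures}\label{app:lc}

We use three known facts.
\begin{enumerate}
\item[\sf (F1)] Integrating out some of the variables of a log-concave function gives a log-concave function \cite{Pre73}.
\item[\sf (F2)] If $x$ is log-concave and $p\ge2$, then $\|\<v,x\>\|_p\le C_*p\,\|\<v,x\>\|_2$ for all $v$ \cite{Bor74}.
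\item[\sf (F3)] There is $c_k\in(0,1)$ such that every log-concave density $\varrho$ in dimension at most $k$, with mean zero and identity covariance, satisfies $\varrho(z)\ge c_k\varrho(0)>0$ for $|z|\le c_k$ \cite[Theorem 5.14]{LV07}.
\end{enumerate}
By {\sf (A1)}, {\sf (F2)} and Minkowski's inequality, $z=U^\sT x$ satisfies $\E|z|^2\le k$ and $\||z|\|_p^2\le C_*k$ for $p\le 8$.

\begin{lemma}[Tilts are narrow]\label{lem:narrow}
Assume {\sf (A1)} and {\sf (A2)}, and let $\eps_1,\rho>0$. Let $\nu\propto e^{tf}\psi\,\mu$ be a probability measure, where $\psi>0$ is log-concave and
\[
t\,\omega(c_k\sqrt{\eps_1},\rho)>2\log(1/c_k)\,.
\]
If $|\E_\nu z|\le\rho$, then $\Cov_\nu(z)\preceq\eps_1I$.
\end{lemma}
\begin{proof}
The density of $\nu$ equals $e^{th(U^\sT x)}$ times a log-concave function. By {\sf (F1)}, the law of $z$ under $\nu$ has a density $\varrho=e^{th}\varrho_0$ on the range of $U^\sT$, with $\varrho_0$ log-concave. In particular $\varrho$ is log-concave.

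Let $m=\E_\nu z$, and suppose that $\Cov_\nu(z)$ has an eigenvalue larger than $\eps_1$. Let $e$ be a corresponding eigenvector, of length $c_k\sqrt{\eps_1}$. After the affine map that standardizes $\varrho$, the points $m\pm e$ have norm at most $c_k$. Hence {\sf (F3)} gives
\[
\varrho(m+e)\,\varrho(m-e)\ge c_k^2\,\varrho(m)^2>0\,.
\]
On the other hand, the log-concavity of $\varrho_0$ and \eqref{eq:omega} give
\[
\varrho(m+e)\,\varrho(m-e)\le e^{-t\,\omega(c_k\sqrt{\eps_1},\rho)}\,\varrho(m)^2\,.
\]
These two inequalities contradict the assumption on $t$.
\end{proof}

\section{The landscape: Proof of Theorem \ref{th:landscape}}\label{app:landscape}

Write $\ell=X/\gamma-\log Y$, where
\[
X=N^{\gamma-1}e^{\gamma\beta y}\sum_js_j^\gamma,\qquad Y=e^{\beta y}\sum_js_j\,.
\]

\begin{lemma}\label{lem:basic}
We have $\ell\ge X/4$ and $\ell\ge-\log Y$. Moreover $J(\theta^0)\le J_*-1$.
\end{lemma}
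\begin{proof}
By Jensen's inequality $Y^\gamma\le X$. Hence $\log Y\le\gamma^{-1}\log X\le X/(2\gamma)$, which gives the first bound. The second holds because $X\ge0$.

At $\theta^0$ we have $\frac12e^{-5L\beta^2}\le Ns_j\le e^{-5L\beta^2}$. By {\sf (A3)}, it follows that $\E X\le1$ and $-\E\log Y\le\log2+\beta L+5L\beta^2$. Therefore $J(\theta^0)\le8L\beta^2\le J_*-1$.
\end{proof}

The next lemma shows that, in a wide network, a typical input is shared among many neurons, and these neurons are not saturated. This is where $\gamma>1$ is used. Define
\[
q_j=p_j+3s_j,\qquad Q=\sum_jp_jq_j\in[0,4]\,.
\]

\begin{lemma}\label{lem:overlap}
Let $\delta\in(0,1)$, $K=48J_*/\delta$ and $N^{\gamma-1}\ge8Ke^{2K}/\delta$. If $J(\theta)\le J_*$, then $\E Q\le\delta$.
\end{lemma}
\begin{proof}
Since $\gamma\le2$ and $p_j,s_j\le1$,
\[
\sum_jp_j^2\le\sum_jp_j^\gamma=\frac{X}{N^{\gamma-1}Y^\gamma},\qquad
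\sum_jp_js_j\le\frac{\sum_js_j^\gamma}{\sum_js_j}=\frac{X}{N^{\gamma-1}e^{(\gamma-1)\beta y}\,Y}\,.
\]
On the event $\{X\le K,\ Y\ge e^{-K},\ \beta y\ge-K\}$ we thus have $Q\le4Ke^{2K}N^{1-\gamma}\le\delta/2$. By Lemma \ref{lem:basic} and Markov's inequality, this event fails with probability at most $(4J_*+J_*+\beta L)/K\le\delta/8$. Since $Q\le4$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:landscape}]
Fix an absolute constant $C_*$ with $\||z|\|_4^2\le C_*k$. We choose the parameters in the following order.
\begin{enumerate}
\item[$(i)$] Take $r\ge1$ with $C_*k^{3/2}/r\le\eps/3$, and set $\eps_1=\eps/(12k)$.
\item[$(ii)$] Take $\beta_0\ge1$ such that Lemma \ref{lem:narrow} applies with $\rho=4r$ for all $t\ge\beta_0$.
\item[$(iii)$] Take $\delta\le1/4$ such that
\begin{equation}\label{eq:delta}
C_*k\sqrt{5\delta}+\delta(k+16r^2)+2\sqrt\delta\,(2C_*k+32r^2)\le\eps/3\,.
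\end{equation}
\item[$(iv)$] Given $\beta\ge\beta_0$, take $N_0$ from Lemma \ref{lem:overlap}.
\end{enumerate}
Let $N\ge N_0$ and $\kappa=\delta^2/N$, and let $\theta$ be $\kappa$-stationary with $J(\theta)\le J_*$.

\smallskip\noindent\emph{Step 1: Derivatives.} Set $t_j=N^{\gamma-1}e^{\gamma\beta y}s_j^\gamma(1-s_j)$. We use $\partial_{u_j}s_j=s_j(1-s_j)$ and $\partial_{u_j}p_j=p_j(1-p_j)(1-s_j)$ to find
\begin{align}
\partial_{u_j}\ell&=t_j-p_j(1-s_j),\label{eq:d1}\\
\partial^2_{u_j}\ell&=t_j\big(\gamma-(\gamma+1)s_j\big)-p_j\big[(1-p_j)(1-s_j)^2-s_j(1-s_j)\big]\le2t_j-p_j(1-q_j)\,.\label{eq:d2}
\end{align}
The inequality holds because $(1-p)(1-s)^2\ge1-p-2s$ for $p,s\in[0,1]$.

Let $Z_j=\E t_j$. Define the probability measure $\nu_j$ by $\E\{t_j\,\phi(x)\}=Z_j\int\phi\,\de\nu_j$, and let $m_j=\E_{\nu_j}z$. Since $\xi$ is independent of $x$,
\[
\nu_j\propto e^{\gamma\beta f}\,\sigma(u_j)^\gamma\,(1-\sigma(u_j))\,\mu\,.
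\]
Both $\sigma$ and $1-\sigma$ are log-concave. Hence $\nu_j$ has the form required in Lemma \ref{lem:narrow}, with $t=\gamma\beta$.

\smallskip\noindent\emph{Step 2: Regular neurons.} Let $\pi_j=\E p_j$, so that $\sum_j\pi_j=1$. Call $j$ \emph{regular} if
\[
\pi_j\ge\delta/N,\qquad\E\{p_jq_j\}\le\pi_j/4,\qquad\E\{p_j|z|^2\}\le r^2\pi_j\,.
\]
The neurons that violate these three conditions have total mass at most $\delta$, $4\E Q$ and $k/r^2$, respectively. By Lemma \ref{lem:overlap}, the irregular neurons have total mass at most $5\delta+k/r^2$. Taking $m=0$ in \eqref{eq:E} and using the Cauchy--Schwarz inequality, their contribution to $\cE(\theta)$ is at most
\begin{equation}\label{eq:irr}
\E\Big\{|z|^2\sum_{j\ {\rm irregular}}p_j\Big\}\le C_*k\,(5\delta+k/r^2)^{1/2}\le C_*k\sqrt{5\delta}+\eps/3\,.
\end{equation}

\smallskip\noindent\emph{Step 3: The gradient locates the tilt.} Let $j$ be regular. Then $\kappa\le\delta\pi_j$ and $\E\{p_js_j\}\le\pi_j/12$. By \eqref{eq:d1},
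\[
\partial_{b_j}J=Z_j-\E\{p_j(1-s_j)\},\qquad U^\sT\nabla_{w_j}J=Z_jm_j-\E\{p_j(1-s_j)z\}\,.
\]
Both quantities have norm at most $\delta\pi_j$. The first identity gives $\pi_j/2\le Z_j\le2\pi_j$. The second then gives $|m_j|\le(r+\delta)\pi_j/Z_j\le4r$. Lemma \ref{lem:narrow} therefore applies, and yields
\begin{equation}\label{eq:narrow}
\E\{t_j|z-m_j|^2\}=Z_j\,{\rm tr}\,\Cov_{\nu_j}(z)\le2k\eps_1\pi_j\,.
\end{equation}

\smallskip\noindent\emph{Step 4: The Hessian bounds the cell.} Keep $j$ regular, and let $e_1,\dots,e_k$ be the standard basis of $\R^k$. Move neuron $j$ alone in the direction $(Ue_i,-m_{j,i})$. This direction has squared norm at most $1+m_{j,i}^2$, and it changes $u_j$ at rate $z_i-m_{j,i}$. We apply $\nabla^2J\succeq-\kappa I$ in each of these directions and sum over $i\le k$. Using \eqref{eq:d2},
\[
-\kappa\,(k+16r^2)\le2\,\E\{t_j|z-m_j|^2\}-\E\{p_j(1-q_j)|z-m_j|^2\}\,.
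\]
Together with \eqref{eq:narrow} and $|m_j|\le4r$, this gives
\[
\E\{p_j|z-m_j|^2\}\le\pi_j\big[4k\eps_1+\delta(k+16r^2)\big]+\E\{p_jq_j(|z|+4r)^2\}\,.
\]
Now sum over the regular neurons. Since $\E Q^2\le4\E Q\le4\delta$, their contribution to $\cE(\theta)$ is at most
\[
\eps/3+\delta(k+16r^2)+\E\{Q\,(|z|+4r)^2\}\le\eps/3+\delta(k+16r^2)+2\sqrt\delta\,(2C_*k+32r^2)\,.
\]
Adding \eqref{eq:irr} and using \eqref{eq:delta}, we obtain $\cE(\theta)\le\eps$.
\end{proof}

\section{Convergence of SGD: Proof of Theorem \ref{th:sgd}}\label{app:sgd}

Throughout this appendix, constants depend only on $(L,\beta,N,\kappa)$, and $d$ is large enough in terms of these parameters.

\begin{lemma}[Dimension-free smoothness]\label{lem:smooth}
There is a constant $M\ge1$ such that, for all $\theta,\theta'$, the operator norms of $\nabla J$, $\nabla^2J$ and $\nabla^3J$ are at most $M$, and
\[
\E|\nabla\ell(\theta)|^2\le Md,\qquad\E|\nabla\ell(\theta)-\nabla\ell(\theta')|^2\le Md\,|\theta-\theta'|^2\,.
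\]
\end{lemma}
\begin{proof}
The loss depends on $\theta$ only through $u=(u_1,\dots,u_N)$. The derivatives of orders one to three of $\log\sigma$, of $\sigma^\gamma$ and of the log-sum-exp function are bounded. Hence those of $\ell$ with respect to $u$ are bounded by $B=C(1+e^{2\beta y})$, and $\|B\|_4\le C$ by {\sf (A3)}.

For a direction $\Delta=(\Delta_j)_{j\le N}$, let $D_\Delta=(\sum_j\<\Delta_j,\tx\>^2)^{1/2}$. By {\sf (A1)}, {\sf (F2)} and Minkowski's inequality, $\|D_\Delta\|_8\le C_*|\Delta|$ and $\||\tx|\|_8\le C_*\sqrt d$. For $i\le 3$, the $i$-th derivative of $\ell$ along $\Delta$ is at most $BD_\Delta^i$ in absolute value. Also $|\nabla\ell|\le B|\tx|$ and $|\nabla\ell(\theta)-\nabla\ell(\theta')|\le B\,|\tx|\,D_{\theta-\theta'}$. All the claims follow from H\"older's inequality.
\end{proof}

Write the update \eqref{eq:sgd} as
\begin{equation}\label{eq:zeta}
\theta^{n+1}=\theta^n-\eta\nabla J(\theta^n)+\zeta^{n+1}\,.
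\end{equation}
The $\zeta^n$ are martingale differences. Since $\tau=\eta$, Lemma \ref{lem:smooth} bounds their conditional second moments by $C\eta^2d$. Set
\[
T=\frac{4\log d}\kappa,\qquad m=\lceil T/\eta\rceil,\qquad\rho=\frac1{100MT}\,,
\]
so that $T\le\eta m\le2T$.

\begin{lemma}[Escape]\label{lem:escape}
Start the recursion at any point $\theta^0$ that is not $\kappa$-stationary. Then
\[
{\mathcal D}:=\eta\sum_{n<m}\E|\nabla J(\theta^n)|^2\ge\frac{\rho^2}{400\,T}\,.
\]
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:zeta}, the Cauchy--Schwarz inequality and Doob's inequality,
\[
\E\max_{n\le m}|\theta^n-\theta^0|^2\le4T{\mathcal D}+Cm\eta^2d\le\frac{\rho^2}{100}+\frac C{\log^6d}\le\frac{\rho^2}{20}\,.
\]
So, with probability at least $0.95$, the first $m$ iterates stay in the ball ${\sf B}$ of radius $\rho$ around $\theta^0$.

If $|\nabla J(\theta^0)|>\kappa$, then $|\nabla J|\ge\kappa-M\rho\ge\kappa/2$ on ${\sf B}$. This gives ${\mathcal D}\ge T\kappa^2/8$, a contradiction.

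Otherwise, the smallest eigenvalue of $H=\nabla^2J(\theta^0)$ is $-\lambda<-\kappa$. Let $e$ be a corresponding unit eigenvector. Since $\eta M\le1$, we have $\|I-\eta H\|_{\rm op}=\Lambda:=1+\eta\lambda$. Define a second trajectory $\tilde\theta^n$ from the same starting point, with the same data and noise, except that the component of $g^1$ along $e$ has its sign reversed. The two trajectories have the same law. Their difference $v_n=\theta^n-\tilde\theta^n$ starts from $v_1=2\sqrt2\,\eta\<g^1,e\>e$, and for $n\ge1$ it satisfies
\[
v_{n+1}=(I-\eta H)v_n-\eta\,(r_n+\chi_n),\qquad r_n=\nabla J(\theta^n)-\nabla J(\tilde\theta^n)-Hv_n\,.
\]
Here the $\chi_n$ are martingale differences, with conditional second moments at most $Md|v_n|^2$ by Lemma \ref{lem:smooth}. Let $A_n$ be the event that both trajectories stay in ${\sf B}$ up to time $n$. On $A_n$ we have $|r_n|\le M\rho|v_n|$. Also $\P(A_m)\ge0.9$.

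Define $\hat v_1=v_1$ and $\hat v_{n+1}=(I-\eta H)\hat v_n-\eta{\bf 1}_{A_n}(r_n+\chi_n)$. Then $\hat v_n=v_n$ on $A_n$, and
\[
\hat v_n-\Lambda^{n-1}v_1=-\eta\sum_{i=1}^{n-1}(I-\eta H)^{n-1-i}\,{\bf 1}_{A_i}(r_i+\chi_i)\,.
\]
Let $b=\max_{n\le m}\Lambda^{1-n}\|\hat v_n\|_2$. We use the triangle inequality for the terms $r_i$ and orthogonality for the terms $\chi_i$. For all $n\le m$, this gives
\[
\|\Lambda^{1-n}\hat v_n-v_1\|_2\le\big(\eta mM\rho+\sqrt{\eta^2mMd}\,\big)\,b\le b/40\,.
\]
Hence $b\le\frac{40}{39}\|v_1\|_2$, and $\|\Lambda^{1-m}\hat v_m-v_1\|_2\le\|v_1\|_2/39$.

By Chebyshev's inequality, $|\Lambda^{1-m}\hat v_m-v_1|\le\|v_1\|_2/4$ with probability at least $0.98$. Since $\<g^1,e\>$ is standard Gaussian, $|v_1|\ge\|v_1\|_2/2$ with probability at least $0.6$. These two events and $A_m$ therefore occur together with positive probability. When they do,
\[
2\rho\ge|v_m|\ge\tfrac14\Lambda^{m-1}\|v_1\|_2\ge\tfrac12\eta\,e^{\kappa T/2}=\tfrac12\eta d^2\,.
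\]
The right-hand side diverges with $d$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sgd}]
By \eqref{eq:zeta} and Lemma \ref{lem:smooth}, and since $\eta M\le1/2$,
\begin{equation}\label{eq:descent}
J(\theta^{n+1})\le J(\theta^n)-\frac\eta2|\nabla J(\theta^n)|^2+\<\nabla J(\theta^n),\zeta^{n+1}\>+M|\zeta^{n+1}|^2\,.
\end{equation}
Sum this over at most $2\bar n$ steps. The third terms form a martingale, whose variance is at most $C\bar n\eta^2d\le C/\log^2d$. The sum of the fourth terms has expectation at most $C/\log^2d$. By the inequalities of Chebyshev and Markov, and by Lemma \ref{lem:basic},
\begin{equation}\label{eq:level}
\P\big(J(\theta^n)>J_*\big)\le C/\log^2d\qquad\text{for every }n\le\bar n\,.
\end{equation}
Taking expectations in \eqref{eq:descent} and using $J\ge0$, we also get $\eta\sum_{n<2\bar n}\E|\nabla J(\theta^n)|^2\le C$.

Let $P_n$ be the probability that $\theta^n$ is not $\kappa$-stationary. By the Markov property and Lemma \ref{lem:escape},
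\[
\eta\sum_{i=n}^{n+m-1}\E|\nabla J(\theta^i)|^2\ge c\,T^{-3}P_n\,.
\]
Sum over $n<\bar n$. Each index $i$ occurs at most $m$ times, and $m\le\bar n$. Hence
\[
\frac1{\bar n}\sum_{n<\bar n}P_n\le\frac{CT^3m}{\bar n}\le\frac{CT^4}{\eta\bar n}\le\frac C{\log d}\,.
\]
Together with \eqref{eq:level}, this proves the theorem.
\end{proof}

\section{Global convergence: Proof of Theorem \ref{th:main}}\label{app:main}

Choose $\beta$, $\delta$ and $N$ as in Theorem \ref{th:landscape}, with $\eps^2$ in place of $\eps$. Apply Theorem \ref{th:sgd} with $\kappa=\delta^2/N$. With probability at least $1-C/\log d$ we then have $\cE(\theta^{\sf n})\le\eps^2$. Condition on such a $\theta^{\sf n}$. Let $\pi_j=\E p_j$ and $a_j^*=\E\{p_jf\}/\pi_j$. By Jensen's inequality,
\begin{equation}\label{eq:split}
R(\hf)\le\sum_j\E\{p_j(f-a_j)^2\}=\sum_j\E\{p_j(f-a_j^*)^2\}+\sum_j\pi_j(a_j-a_j^*)^2\,.
\end{equation}

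\noindent\emph{Approximation error.} Let $\bar m_j$ attain the minimum in \eqref{eq:E}. Replacing $a_j^*$ by $g(\bar m_j)$ can only increase the first sum on the right of \eqref{eq:split}. Minkowski's inequality then gives
\[
\Big(\sum_j\E\{p_j(f-a_j^*)^2\}\Big)^{1/2}\le\|f-g(z)\|_2+\Lip(g)\,\cE(\theta^{\sf n})^{1/2}\,.
\]

\noindent\emph{Estimation error.} Note that $\|f\|_4\le\|y\|_4\le L$, and that $\E\hat c_j=\pi_ja_j^*$. By Chebyshev's inequality, with probability at least $1-2NL^2d^{-1/3}$,
\[
|\hat\pi_j-\pi_j|\le d^{-1/3}\quad\text{and}\quad|\hat c_j-\pi_ja_j^*|\le d^{-1/3}\qquad\text{for all }j\,.
\]
If $\hat\pi_j\ge d^{-1/6}$, this implies $|a_j-a_j^*|\le d^{-1/6}(1+|a_j^*|)$. Since $\sum_j\pi_j(a_j^*)^2\le L^2$, these neurons contribute at most $2(1+L^2)d^{-1/3}$ to the last sum in \eqref{eq:split}. The remaining neurons form a set $S$ on which $a_j=0$ and $\pi_j\le2d^{-1/6}$. They contribute
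\[
\sum_{j\in S}\pi_j(a_j^*)^2\le\E\Big\{f^2\sum_{j\in S}p_j\Big\}\le L^2(2Nd^{-1/6})^{1/2}\,.
\]
For $d\ge d_0$, the last sum in \eqref{eq:split} is therefore at most $\eps^2$. Taking square roots completes the proof.\qed

\section{Proofs of Propositions \ref{prop:fixed} and \ref{prop:square}}\label{app:neg}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let ${\mathcal H}\subset L^2(\mu)$ be the space of homogeneous harmonic polynomials of degree $q$. It is an irreducible representation of $O(d)$. It contains the multilinear monomials, so $\dim{\mathcal H}\ge\binom dq$. Let $\phi_u$ and ${\mathcal V}'$ be the orthogonal projections of $f_u$ and ${\mathcal V}$ onto ${\mathcal H}$. Then ${\rm dist}(f_u,{\mathcal V})\ge{\rm dist}(\phi_u,{\mathcal V}')$.

The norm $\|\phi_u\|_2$ does not depend on $u$, and $\E_u\,\phi_u\otimes\phi_u$ is a multiple of the identity by Schur's lemma. Therefore
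\[
\E_u\,{\rm dist}(\phi_u,{\mathcal V}')^2=\|\phi_u\|_2^2\Big(1-\frac{\dim{\mathcal V}'}{\dim{\mathcal H}}\Big)\ge\frac12\|\phi_u\|_2^2\,.
\]
To bound this norm, take $u=e_1$ and $P(x)={\rm Re}\,(x_1+{\rm i}x_2)^q\in{\mathcal H}$. We have $\|P\|_2^2=2^{q-1}q!$, and $\E(P|x_1)$ is the $q$-th monic Hermite polynomial. Gaussian integration by parts gives $|\E f_uP|=|\E\cos x_1|=e^{-1/2}$. Hence $\|\phi_u\|_2^2\ge1/(e\,2^{q-1}q!)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
For small $t>0$, consider the convex body
\[
\Omega_t=\{z\in\R^6:\ |z_i|+t|z_l|\le1+t\ \text{ for all }i\ne l\}\,.
\]
It is the cube $[-1,1]^6$ with a pyramid of height $t$ attached to each face. Let $z\sim{\sf Unif}(\Omega_t)$, and consider the convex function $G(z)=\sum_i(|z_i|-1)_+$. As $t\to0$, we have $\E|z|^2\to2$.

Now reweight the law of $z$ by $G$. By symmetry we may restrict to the pyramid $z_1>1$. There $z_1=1+t(1-s)$, where $s$ has density proportional to $s^5(1-s)$ on $[0,1]$. Given $s$, the other coordinates are uniform on $[-s,s]$. Since $\E s^2=7/12$,
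\[
\lim_{t\to0}\frac{\E\{G(z)|z|^2\}}{\E G(z)}=1+\frac53\cdot\frac7{12}=\frac{71}{36}<2\,.
\]
So $\Cov(G,|z|^2)<0$ for a fixed small $t$. Choose $c>0$ such that $h(z)=-|z|^2-c\,G(z)$ is uncorrelated with $|z|^2$. This function is strongly concave. By symmetry under sign changes and permutations, it is uncorrelated with every $z_i$, $z_iz_l$ and $z_i^2$.

Take $\Omega=\Omega_t\times[-1,1]^{d-6}$. The added coordinates are centered and independent of $z$, so $f-\E f$ is orthogonal to every polynomial in $x$ of degree at most two. Assumptions {\sf (A1)}--{\sf (A3)} hold because $\E xx^\sT\preceq I$ for small $t$, and $f$ is bounded.

Finally, when all $w_j=0$, the first and second derivatives of the network with respect to its parameters are polynomials in $x$ of degree at most two. They are orthogonal to the residual $f-\E f$. Thus the gradient of the square loss vanishes, and its Hessian reduces to the positive semidefinite Gauss--Newton term.
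\end{proof}

\begin{thebibliography}{JNGKJ21}

\bibitem[ABM23]{ABM23} E.~Abbe, E.~Boix-Adser\`a, and T.~Misiakiewicz, \emph{SGD learning on neural networks: leap complexity and saddle-to-saddle dynamics}, COLT, 2023.

\bibitem[BBP23]{BBP23} A.~Bietti, J.~Bruna, and L.~Pillaud-Vivien, \emph{On learning Gaussian multi-index models with gradient flow}, arXiv:2310.19793 (2023).

\bibitem[BGJ21]{BGJ21} G.~Ben Arous, R.~Gheissari, and A.~Jagannath, \emph{Online stochastic gradient descent on non-convex losses from high-dimensional inference}, J. Mach. Learn. Res. \textbf{22} (2021).

\bibitem[BL76]{BL76} H.~J. Brascamp and E.~H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem[Bor74]{Bor74} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. \textbf{12} (1974), 239--252.

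\bibitem[BPZ23]{BPZ23} J.~Bruna, L.~Pillaud-Vivien, and A.~Zweig, \emph{On single-index models beyond Gaussian data}, NeurIPS, 2023.

\bibitem[CB18]{CB18} L.~Chizat and F.~Bach, \emph{On the global convergence of gradient descent for over-parameterized models using optimal transport}, NeurIPS, 2018.

\bibitem[CCCF26]{CCCF26} L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real, \emph{Quantitative convergence of Wasserstein gradient flows of kernel mean discrepancies}, arXiv:2603.01977 (2026).

\bibitem[CEHT23]{CEHT23} K.~Craig, K.~Elamvazhuthi, M.~Haberland, and O.~Turanova, \emph{A blob method for inhomogeneous diffusion with applications to multi-agent control and sampling}, Math. Comp. \textbf{92} (2023).

\bibitem[Chi22]{Chi22} L.~Chizat, \emph{Mean-field Langevin dynamics: exponential convergence and annealing}, Trans. Mach. Learn. Res. (2022).

\bibitem[CM20]{CM20} S.~Chen and R.~Meka, \emph{Learning polynomials in few relevant dimensions}, COLT, 2020.

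\bibitem[DIKM26]{DIKM26} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, and M.~Ma, \emph{Gaussian partitioning for reliable learning of multi-index models}, arXiv:2611.05264 (2026).

\bibitem[DLB25]{DLB25} A.~Damian, J.~D. Lee, and J.~Bruna, \emph{The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models}, arXiv:2506.05500 (2025).

\bibitem[DLS22]{DLS22} A.~Damian, J.~D. Lee, and M.~Soltanolkotabi, \emph{Neural networks can learn representations with gradient descent}, COLT, 2022.

\bibitem[GB26]{GB26} M.~Glasgow and J.~Bruna, \emph{Uniform-in-time weak propagation-of-chaos in shallow neural networks}, arXiv:2605.22010 (2026).

\bibitem[GHJY15]{GHJY15} R.~Ge, F.~Huang, C.~Jin, and Y.~Yuan, \emph{Escaping from saddle points---online stochastic gradient for tensor decomposition}, COLT, 2015.

\bibitem[GMMM21]{GMMM21} B.~Ghorbani, S.~Mei, T.~Misiakiewicz, and A.~Montanari, \emph{Linearized two-layers neural networks in high dimension}, Ann. Statist. \textbf{49} (2021).

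\bibitem[HD13]{HD13} L.~A. Hannah and D.~B. Dunson, \emph{Multivariate convex regression with adaptive partitioning}, J. Mach. Learn. Res. \textbf{14} (2013), 3261--3294.

\bibitem[JMM20]{JMM20} A.~Javanmard, M.~Mondelli, and A.~Montanari, \emph{Analysis of a two-layer neural network via displacement convexity}, Ann. Statist. \textbf{48} (2020); arXiv:1901.01375.

\bibitem[JNGKJ21]{JNGKJ21} C.~Jin, P.~Netrapalli, R.~Ge, S.~M. Kakade, and M.~I. Jordan, \emph{On nonconvex optimization for machine learning: gradients, stochasticity, and saddle points}, J. ACM \textbf{68} (2021).

\bibitem[Li92]{Li92} K.-C. Li, \emph{On principal Hessian directions for data visualization and dimension reduction: another application of Stein's lemma}, J. Amer. Statist. Assoc. \textbf{87} (1992), 1025--1039.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms \textbf{30} (2007), 307--358.

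\bibitem[LWW19]{LWW19} Q.~Liu, L.~Wu, and D.~Wang, \emph{Splitting steepest descent for growing neural architectures}, NeurIPS, 2019.

\bibitem[MD89]{MD89} J.~Moody and C.~J. Darken, \emph{Fast learning in networks of locally-tuned processing units}, Neural Comput. \textbf{1} (1989), 281--294.

\bibitem[MMN18]{MMN18} S.~Mei, A.~Montanari, and P.-M. Nguyen, \emph{A mean field view of the landscape of two-layer neural networks}, Proc. Natl. Acad. Sci. \textbf{115} (2018).

\bibitem[MW26]{MW26} A.~Montanari and Z.~Wang, \emph{Phase transitions for feature learning in neural networks}, arXiv:2602.01434 (2026).

\bibitem[NWS22]{NWS22} A.~Nitanda, D.~Wu, and T.~Suzuki, \emph{Convex analysis of the mean field Langevin dynamics}, AISTATS, 2022.

\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[RGF90]{RGF90} K.~Rose, E.~Gurewitz, and G.~C. Fox, \emph{Statistical mechanics and phase transitions in clustering}, Phys. Rev. Lett. \textbf{65} (1990), 945--948.

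\bibitem[Var75]{Var75} H.~R. Varian, \emph{A Bayesian approach to real estate assessment}, Studies in Bayesian Econometrics and Statistics, North-Holland, 1975.

\bibitem[Vem10]{Vem10} S.~Vempala, \emph{Learning convex concepts from Gaussian distributions with PCA}, FOCS, 2010.

\bibitem[Whe26]{Anon26} \emph{When does SGD learn a single neuron beyond Gaussian inputs?}, arXiv:2612.11027 (2026).

\bibitem[YS20]{YS20} G.~Yehudai and O.~Shamir, \emph{Learning a single neuron with gradient methods}, COLT, 2020.

\bibitem[ZWFL25]{ZWFL25} B.~Zhang, Z.~Wang, H.~Fu, and J.~D. Lee, \emph{Neural networks learn generic multi-index models near information-theoretic limit}, preprint (2025).

\bibitem[ZXDF26]{ZXDF26} M.~Zhou, W.~Xu, S.~S. Du, and M.~Fazel, \emph{Learning orthogonal multi-index models beyond small initialization: incremental learning, competitive dynamics and symmetry}, arXiv:2609.10879 (2026).

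\end{thebibliography}
\end{document}
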